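# Sequential Testing of a Treatment Effect Without Independent Increments

Claude

*Autonomous unpublished manuscript*

## Abstract

A repeatedly measured surrogate marker is useful only if it allows a trial to stop sooner. The efficiency theory of early stopping, however, assumes independent increments, which surrogate-based statistics lack. Existing repairs restore this structure with linear combinations that can have negative weights, and they are invalid when the interim effects are only lower bounds for the effect of interest. We prove that no repair is needed, in two senses. First, suppose each analysis is at least as informative as the best linear combination of the earlier ones. Then independent increments is the least favorable correlation structure. Every error-spending test has at least its canonical power at every analysis, and every canonical design can be matched with no larger errors and a stochastically smaller stopping time. Second, under arbitrary correlation, we construct an open-ended monotone test that attains the expected information of Wald's sequential probability ratio test, apart from one analysis of overshoot and an arbitrarily small constant. This extends Wald's bound to any two convex hypotheses in a Gaussian model, even when the least favorable pair changes over time.

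## 1 Introduction

Parast and Bartroff (2024) proposed to monitor a new trial, Study B, using only a longitudinal surrogate marker. A completed trial, Study A, supplies the functions that turn marker values into predicted outcomes. The same patients contribute to every analysis, so the interim statistics can have essentially any correlation matrix. The authors computed boundaries that control the type I error and studied the time saved by simulation. Their work leaves open how soon a test based on such statistics can be guaranteed to stop.

With independent increments, this question is well understood. Efficient statistics behave like a Brownian motion observed at the accumulated information (Jennison and Turnbull, 1997; Scharfstein et al., 1997). Optimal group sequential designs can be computed (Eales and Jennison, 1992), and the sequential probability ratio test (SPRT) is optimal among open-ended tests (Wald and Wolfowitz, 1948). Many statistics in routine use fall outside this theory, including Gehan's statistic and restricted mean survival times with a moving horizon.

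Earlier work on correlated increments takes three approaches. Slud and Wei (1982) spend the type I error using the actual joint distribution. Burdon et al. (2022) give conditions under which the Brownian boundaries are conservative for two analyses. These results concern validity. Van Lancker et al. (2022) and Tsiatis and Davidian (2025) restore independent increments by linear combination, which settles efficiency when all interim means are exactly zero under the null. As Section 2.2 shows, that approach can fail completely when the means are only known to be nonpositive.

The related literature on convex hypotheses gives optimal Gaussian tests at a fixed time (Burnashev, 1979; Goldenshluger et al., 2015). Juditsky and Nemirovski (2015) give near-optimal sequential tests for independent repetitions of one experiment.

We obtain exact efficiency guarantees for tests that are monotone in the original statistics. Theorems 1 and 2 transfer the operating characteristics of every Brownian group sequential design, under a condition that can be checked at the design stage. Theorem 3 transfers the SPRT bound with no condition on the correlation. To our knowledge, all three are new. Their proofs use log-concavity where the classical theory uses martingales, and are given in Appendices A and B.

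## 2 Setting, Notation, and Existing Approaches

### 2.1 Setting and notation

At analysis $j$ we observe $Z_j$, where
$$\mathbf Z=(Z_1,\ldots,Z_J)^T\sim N(\mathbf m,R).$$
The correlation matrix $R$ is known and, until Section 3.4, nonsingular. Given $0<d_1\le\cdots\le d_J$, we test
$$H_0:\ m_j\le0\ \text{ for all }j\qquad\text{against}\qquad H_1:\ m_j\ge d_j\ \text{ for all }j.\tag{1}$$
Section 5.2 derives this experiment from the surrogate problem. The *information* at analysis $j$ is $I_j=d_j^2$, with $I_0=0$. We write $\Pr_{\mathbf m}$ for probability under a general mean, and $P_\theta,E_\theta$ when $\mathbf m=\theta\mathbf d$. The analysis at which a test stops is $T$, with $T=\infty$ if it does not stop.

A test is *monotone* if, for every $j$, the event "reject by analysis $j$" is increasing in $\mathbf Z$ and the event "accept by analysis $j$" is decreasing. The usual rule,
$$\text{reject if }Z_j>b_j,\qquad\text{accept if }Z_j\le a_j,\qquad\text{otherwise continue},\tag{2}$$
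is monotone whenever $-\infty\le a_j\le b_j\le\infty$. For a monotone test, $P_0$ and $P_1$ are the worst cases in (1), both for errors and for the probability of a correct decision by any given analysis.

The *canonical experiment* observes $\mathcal B(I_1),\ldots,\mathcal B(I_J)$, where $\mathcal B$ is a Brownian motion with drift $\theta$. Its standardized statistics have the same marginal laws as the $Z_j$, and correlations $\sqrt{I_i/I_j}$ for $i\le j$. Stars denote quantities in this experiment.

### 2.2 Existing approaches

Let $\mathbf d_{[j]}$, $\mathbf Z_{[j]}$ and $R_{[j]}$ refer to the first $j$ analyses. The pooled statistics
$$V_j=\mathbf d_{[j]}^TR_{[j]}^{-1}\mathbf Z_{[j]}$$
have independent increments and are optimal for testing $\mathbf m=\mathbf 0$ against $\mathbf m=\mathbf d$ (Tsiatis and Davidian, 2025).

They need not be valid for (1). If $d_2=2d_1$ and $R_{12}=0.8$, then $V_2$ is a positive multiple of $2Z_2-Z_1$. At the null point $\mathbf m=(-t,0)$, it crosses any finite efficacy boundary with probability tending to one as $t\to\infty$. An early unfavorable marker effect is thus counted as evidence of benefit. Such patterns occur in practice: the week 8 statistic in the AIDS example of Parast and Bartroff (2024) is significantly negative. We therefore work with monotone tests.

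## 3 Group sequential procedures

### 3.1 Pooled information

The pooled information is
$$\widetilde I_j=\operatorname{Var}(V_j)=\mathbf d_{[j]}^TR_{[j]}^{-1}\mathbf d_{[j]}\ \ge\ I_j .$$
The next two subsections assume

**(G)** $\quad\widetilde I_{j-1}\le I_j$ for $j=2,\ldots,J$.

Correlations may lie above or below their canonical values, and may be negative. For $J=2$, the condition always holds.

### 3.2 Group sequential tests without futility stopping

Choose $\alpha_j^+,\alpha_j^-\ge0$ with total sum less than one. The error-spending test (Slud and Wei, 1982; Lan and DeMets, 1983) stops when $Z_j\notin(a_j,b_j]$, where
$$P_0(T\ge j,\ Z_j>b_j)=\alpha_j^+,\qquad P_0(T\ge j,\ Z_j\le a_j)=\alpha_j^- .\tag{3}$$
Taking $\alpha_j^-=0$ gives a one-sided test of (1). Taking $\alpha_j^-=\alpha_j^+$ gives a two-sided test of $\mathbf m=\mathbf 0$.

**Theorem 1.** *Assume (G), and apply (3) with the same $\alpha_j^\pm$ in the actual and canonical experiments. For every $\theta>0$ and every $j$,*
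$$P_\theta(\text{upper exit by analysis }j)\ \ge\ P^*_\theta(\text{upper exit by analysis }j).$$

Thus, when boundaries are computed from the true correlation, a standard power calculation is conservative. This holds for every spending function, effect size and analysis.

### 3.3 Group sequential tests with futility stopping

Take any reference test in the canonical experiment. It may be randomized and may depend on the whole observed path. Put
$$\alpha_j=P_0^*(\text{reject at }j),\qquad\beta_j=P_1^*(\text{accept at }j).$$
As in Pampallona et al. (2001), we spend both errors. We use rule (2) with
$$\begin{aligned}
b_j&=\inf\{b:\ P_0(T\ge j,\ Z_j>b)\le\alpha_j\},\\
a_j&=\min\bigl[b_j,\ \sup\{a:\ P_1(T\ge j,\ Z_j\le a)\le\beta_j\}\bigr].
\end{aligned}\tag{4}$$

**Theorem 2.** *Assume (G). For every reference test, the test (4) satisfies*
$$P_\theta(T>j)\le P_\theta^*(T^*>j),\qquad\theta=0,1,\quad j=1,\ldots,J.\tag{5}$$
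*Moreover, for $\theta=0,1$, every $\mathbf m\in H_\theta$ and every $j$,*
$$\begin{aligned}
\Pr\nolimits_{\mathbf m}(\text{wrong decision by }j)&\le P_\theta^*(\text{wrong decision by }j),\\
\Pr\nolimits_{\mathbf m}(\text{correct decision by }j)&\ge P_\theta^*(\text{correct decision by }j).
\end{aligned}\tag{6}$$

The reference may be an optimal design for any increasing cost of delay under the two hypotheses. If it always decides by analysis $J$, then so does (4). The canonical correlation itself satisfies (G), so it is exactly the least favorable correlation in this class.

### 3.4 Sequential tests under arbitrary correlation

We now drop (G), allow singular correlations, and let the analyses continue with $I_j\to\infty$. Write
$$K(p,q)=p\log\frac pq+(1-p)\log\frac{1-p}{1-q}.$$
For a continuously observed Brownian motion, the SPRT with errors $\alpha,\beta$ uses expected information $2K(1-\beta,\alpha)$ at $\theta=1$ and $2K(\alpha,1-\beta)$ at $\theta=0$. No test with these errors uses less (Wald, 1947; Dvoretzky et al., 1953).

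**Theorem 3.** *Let $Z_1,Z_2,\ldots$ have any correlation structure, with $I_j$ nondecreasing and unbounded. Let $\alpha>0$, $\beta\ge0$, $\alpha+\beta<1$ and $\varepsilon>0$. There is a monotone test of (1), with error probabilities at most $\alpha$ and $\beta$, such that*
$$E_1I_{T-1}\le2K(1-\beta,\alpha)+\varepsilon$$
*and, if $\beta>0$,*
$$E_0I_{T-1}\le2K(\alpha,1-\beta)+\varepsilon .$$
*If $\beta=0$, the test has power one throughout $H_1$, and*
$$\sup_{\mathbf m\in H_1}E_{\mathbf m}I_{T-1}\le2\log(1/\alpha)+\varepsilon.\tag{7}$$

The index $T-1$ accounts for overshoot. If information increments are at most $\delta$, the same bounds hold for $I_T$ after adding $\delta$.

The test is explicit. Wald's test stops when the likelihood ratio of the data reaches
$$r_+=\frac{1-\beta}{\alpha}\qquad\text{or}\qquad r_-=\frac{\beta}{1-\alpha}.$$
That likelihood ratio is a function of $V_j$ and need not be monotone. We instead choose each boundary so that the *event of stopping there* has probability ratio $r_+$ or $r_-$. At analysis $j$, this is done at finitely many points along the segment from $Z_{j-1}/d_{j-1}$ to $Z_j/d_j$. Appendix B gives the recursion.

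## 4 The Assumption and Its Assessment

Condition (G) involves only $R$ and the shape of the anticipated effect curve. Multiplying $\mathbf d$ by a constant does not affect it, so it does not depend on the sample size.

For example, take eight analyses with $d_j=cj$ and $R_{ij}=0.8^{|i-j|}$. Then
$$\widetilde I_j/c^2=1+\sum_{k=2}^j\frac{\{k-0.8(k-1)\}^2}{0.36},$$
and (G) holds:

| $j$ | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|
| $\widetilde I_{j-1}/c^2$ | 1 | 5 | 10.4 | 17.6 | 26.6 | 37.7 | 51.1 |
| $I_j/c^2$ | 4 | 9 | 16 | 25 | 36 | 49 | 64 |

The first two analyses form the example of Section 2.2, in which pooling is invalid.

When (G) fails, Theorems 1 and 2 still give a guarantee. Start with the vector $(d_1)$. For $j=2,\ldots,J$, multiply the current vector by the largest factor in $(0,1]$ that makes its pooled information at most $d_j^2$, and append $d_j$. Each rescaling preserves the earlier inequalities. The resulting $\mathbf d'$ therefore satisfies (G), with $\mathbf d'\le\mathbf d$ and $d_J'=d_J$. By monotonicity, the power bound and (6), computed for $\mathbf d'$, apply to the original alternatives. Only the interim information is discounted.

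## 5 Application to Convex Hypotheses and Surrogate Markers

### 5.1 Convex hypotheses

Suppose we observe independent $O_i\sim N(\vartheta_i,1)$, of which the first $k_j$ are available at analysis $j$. Any Gaussian sequence with known nonsingular covariance takes this form after sequential standardization.

Let $\Theta_0,\Theta_1$ be nonempty convex sets of mean sequences. They may express order restrictions, bounded bias, or sensitivity constraints. Let $d_j>0$ be the distance between their projections on the first $k_j$ coordinates, and put $I_j=d_j^2$.

**Corollary 1.** *If $I_j\to\infty$, then for every $\alpha\in(0,1)$ and $\varepsilon>0$ there is a test with level $\alpha$ on $\Theta_0$ and power one on $\Theta_1$ whose rejection time satisfies*
$$\sup_{\vartheta\in\Theta_1}E_\vartheta I_{T-1}\le2\log(1/\alpha)+\varepsilon .$$

*Proof.* We use the fixed-time construction of Burnashev (1979). Let $h_j$ be the shortest vector in the closure of the projection of $\Theta_1-\Theta_0$. Then $|h_j|=d_j$, the $d_j$ are nondecreasing, and $\langle h_j,\vartheta_1-\vartheta_0\rangle\ge d_j^2$ for all $\vartheta_0\in\Theta_0$, $\vartheta_1\in\Theta_1$. Hence
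$$Z_j=d_j^{-1}\Bigl\{\langle h_j,O\rangle-\sup_{\vartheta\in\Theta_0}\langle h_j,\vartheta\rangle\Bigr\}$$
has unit variance, mean at most $0$ on $\Theta_0$, and mean at least $d_j$ on $\Theta_1$. Apply Theorem 3. ∎

The same reduction extends (6) to convex hypotheses whenever the resulting $R$ is nonsingular and satisfies (G).

The term $2\log(1/\alpha)$ cannot be lowered uniformly, because it is the optimum for two simple hypotheses under continuous observation. It is also optimal to first order in *every* convex problem with bounded information increments. Indeed, the Neyman–Pearson lemma, applied to nearly closest pairs at analysis $j$, shows that any level-$\alpha$ test has
$$\sup_{\Theta_1}E_\vartheta I_{T-1}\ge I_j\Phi(z_\alpha-d_j),\qquad z_\alpha=\Phi^{-1}(1-\alpha).$$
Choosing $d_j=z_\alpha-\sqrt{z_\alpha}+o(1)$ gives $\{2+o(1)\}\log(1/\alpha)$ as $\alpha\to0$.

### 5.2 Surrogate markers

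Let $\Delta$ be the effect on the primary outcome in Study B. Let $\mu_{Lgj}$ be the regression of that outcome on the $j$th marker in study $L$ and arm $g$. Let $\Delta_j^*$ be the Study B treatment effect on $\mu_{A0j}(S_j)$, and $F_{B1j}$ the marker distribution in the treated arm.

Suppose that $\mu_{B1j}\ge\mu_{B0j}=\mu_{A0j}$ on the relevant support. These are assumptions (C2), (C5) and (C6) of Parast and Bartroff (2024). Then
$$\Delta-\Delta_j^*=\int(\mu_{B1j}-\mu_{B0j})\,dF_{B1j}\ge0 .$$
Thus $\Delta\le0$ implies $\Delta_j^*\le0$ for all $j$, a null of the form (1). No assumption on the direction of the marker effect is needed.

As in that paper, we condition on Study A and test the effects $\Delta_{Ej}$ on the fitted scores $\widehat\mu_{A0j}(S_j)$, which are bounded. Let $\widehat\Delta_{Ej}$ be the difference in sample means and $W_{Ej}$ its studentized version. Fix $J$ and let the Study B size $n$ grow, with both allocation proportions bounded away from zero. Suppose $n\operatorname{Cov}(\widehat{\boldsymbol\Delta}_E)\to\Omega$, where $\Omega$ is positive definite with correlation matrix $R$.

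By the Lindeberg theorem, the centered studentized vector $\mathbf W^\circ$ converges to $N(\mathbf0,R)$. If all $\Delta_{Ej}\le0$, then $\mathbf W_E\le\mathbf W^\circ$. If all $\sqrt n\,\Delta_{Ej}\ge d_j\sqrt{\Omega_{jj}}$, then $\mathbf W_E\ge\mathbf W^\circ+\mathbf d+o_p(1)$. The decision events are monotone finite unions of polyhedra, so the power bound of Theorem 1 and the bounds (6) hold in the limit.

## 6 Discussion

Under (G), losing independent increments changes how boundaries are computed but costs neither power nor time. For Wald's criterion, the same is true under every correlation structure, up to overshoot. Both conclusions hold for inequality nulls, under which restoring independent increments can be invalid.

We have not shown that (G) can be removed from Theorems 1 and 2 without the discounting of Section 4, although we conjecture that it can. When $\beta>0$, Theorem 3 controls errors throughout (1), but its expectation bounds are stated only at $\mathbf m=\mathbf0$ and $\mathbf m=\mathbf d$. Finally, the results are exact for Gaussian statistics and asymptotic for the surrogate statistics. They do not address estimation error in Study A or the truth of the surrogacy assumptions.

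## Appendix A: Proofs of Theorems 1 and 2

We use two classical facts.

- If $N$ is a Gaussian vector and $C$ is convex, then $\mu\mapsto P(N+\mu\in C)$ is log-concave (Prékopa, 1973).
- The derivative of a nonsingular normal density with respect to an off-diagonal covariance $\sigma_{rs}$ equals its mixed derivative in coordinates $r,s$ (Plackett, 1954).

### A.1 A comparison lemma

The following lemma interpolates between covariances, as in Slepian (1962), while moving a threshold so that a probability stays fixed.

**Lemma 1.** *For $0\le t\le1$, let $Q_t$ be the centered normal law of $(X,U,V)\in\mathbb R^k\times\mathbb R\times\mathbb R$ with*
$$\operatorname{Cov}(X)=\Sigma,\qquad\operatorname{Var}(U)=\operatorname{Cov}(U,V)=I,\qquad\operatorname{Var}(V)=L,$$
$$\operatorname{Cov}(X,V)=c,\qquad\operatorname{Cov}(X,U)=c+t\kappa .$$
*Suppose the joint covariance is positive semidefinite at $t=0$ and positive definite at $t=1$. Let $C$ be convex, and suppose $b_0,b_1\in[-\infty,\infty)$ satisfy*
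$$Q_0(X\in C,\ U>b_0)=Q_1(X\in C,\ U>b_1)=p>0 .$$
*Conditionally on these events, $V$ is stochastically larger under $Q_1$ than under $Q_0$.*

*Proof.* The law of $(X,V)$ does not depend on $t$, so we may assume $p<Q_0(X\in C)$. For $t>0$ the covariance is positive definite. The equation $Q_t(X\in C,U>b_t)=p$ then defines a smooth function $b_t$, which is bounded because $U\sim N(0,I)$.

Let $f$ be the density of $(U,V)$, which is also free of $t$. Since $U$ and $V-U$ are independent, the conditional mean of $X$ given $(U,V)=(b_t,v)$ is
$$\mu_t(v)=\frac{(c+t\kappa)b_t}{I}-\frac{t\kappa(v-b_t)}{L-I}.$$
The conditional covariance does not depend on $v$. The conditional probability of $C$ is therefore $q_t(\mu_t(v))$, where $q_t$ is smooth, positive and log-concave. Plackett's identity gives
$$\frac{d}{dt}Q_t(X\in C,\ U>b_t,\ V>x)=\int_x^\infty f(b_t,v)\,q_t(\mu_t(v))\Bigl\{\kappa^T\nabla\log q_t(\mu_t(v))-b_t'\Bigr\}\,dv .$$
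The expression in braces is nondecreasing in $v$, since its derivative is
$$-\frac{t}{L-I}\,\kappa^T(\nabla^2\log q_t)\kappa\ge0 .$$
The integral is zero at $x=-\infty$ by the definition of $b_t$. It is consequently nonnegative for every $x$, and the probability is nondecreasing on $(0,1]$.

Let $t\downarrow0$ along a sequence on which $b_t\to b$. Each of $X,U,V$ has a density under $Q_0$, so the probabilities converge. In particular $Q_0(X\in C,U>b)=p$, and replacing $b$ by $b_0$ changes the event by a null set. ∎

### A.2 Replacing one analysis

Work under $P_0$, and set $V_0=\widetilde I_0=0$. Let $\xi,\xi'$ be independent standard normals, independent of $\mathbf Z$. For $L\ge\widetilde I_j$ define
$$V_j(L)=V_j+(L-\widetilde I_j)^{1/2}\xi,\qquad\Lambda_j(L)=e^{V_j(L)-L/2},\qquad\Lambda^*(L)=e^{\mathcal B(L)-L/2}.$$
Then $\operatorname{Cov}(V_j(L),d_kZ_k)=I_k$ for $k\le j$. Weighting by $\Lambda_j(L)$ changes the law of $\mathbf Z_{[j]}$ from $P_0$ to $P_1$.

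Fix $j\ge1$ and $L>\widetilde I_j$. Write
$$A=\{T\ge j\},\qquad E^+=A\cap\{Z_j>b_j\},\qquad E^-=A\cap\{Z_j\le a_j\}.$$
The event $A$ restricts $X=(d_kZ_k)_{k<j}$ to a convex set. The triples
$$\bigl(X,\ d_jZ_j,\ V_j(L)\bigr)\qquad\text{and}\qquad\bigl(X,\ V_{j-1}(I_j),\ V_{j-1}(I_j)+(L-I_j)^{1/2}\xi'\bigr)$$
have laws $Q_1$ and $Q_0$ as in Lemma 1, with $c=(I_k)_{k<j}$ and $I=I_j$. Condition (G) is exactly what makes $V_{j-1}(I_j)$ well defined.

Put $\Lambda=\Lambda_j(L)$, $M=\Lambda_{j-1}(I_j)$ and $M^*=\Lambda^*(I_j)$. For a function $g$ on $(0,\infty)$ of at most linear growth, let
$$h(x)=E\,g\bigl(x\exp\{(L-I_j)^{1/2}\xi'-(L-I_j)/2\}\bigr).$$
Because $(X,V)$ has the same law in both triples,
$$E_0[g(\Lambda);A]=E_0[h(M);A].$$
Lemma 1 has three further consequences.

**(a)** If $g$ is nondecreasing and $P_0(A,M>v)=P_0(E^+)$, then
$$E_0[g(\Lambda);E^+]\ge E_0[h(M);A,\ M>v].$$

**(b)** If $x-g(x)$ is nondecreasing and $P_0(A,M\le u)=P_0(E^-)$, then
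$$E_0[\Lambda-g(\Lambda);E^-]\le E_0[M-h(M);A,\ M\le u].$$

**(c)** If $g(x)/x$ is nonincreasing and $E_0[M;A,M\le u]=P_1(E^-)$, then
$$E_0[g(\Lambda);E^-]\ge E_0[h(M);A,\ M\le u].$$

Statement (a) is immediate. For (b), reverse the signs of all three variables. For (c), first weight both laws by $e^{V-L/2}$. This moves both means to $(c,I_j,L)$ and leaves the covariances unchanged. Then center, reverse signs, and use the function $g(x)/x$.

The required $u,v\in[0,\infty]$ exist because $M$ has a continuous law. We take $v=\infty$ if $E^+$ is null and $u=0$ if $E^-$ is null. In those cases, the terms involving $h(v)$ or $h(u)$ below are omitted.

### A.3 Proof of Theorem 1

Scaling $\mathbf d$ preserves (G) and (3), so assume $\theta=1$. Let $D_j$ be the $P_1$ probability of a lower exit by analysis $j$. Let $\mathcal G$ be the class of concave functions on $(0,\infty)$ with slopes in $[0,1]$. We prove by induction that
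$$E_0[g(\Lambda_j(L));T>j]+D_j\ \le\ E_0^*[g(\Lambda^*(L));T^*>j]+D_j^*\tag{8}$$
for all $g\in\mathcal G$ and $L\ge\widetilde I_j$. Equality holds at $j=0$. By continuity, it suffices to treat $L>\widetilde I_j$.

Choose $v,u$ as in (a) and (b). Then $u<v$, since the total error spent is less than one. By (a) and (b), the left side of (8) is at most
$$D_{j-1}+E_0[h(M);A,\ u<M\le v]+E_0[M;A,\ M\le u].\tag{9}$$
Both $h$ and
$$\bar h(x)=\min\{h(u)+x-u,\ h(x),\ h(v)\}$$
belong to $\mathcal G$. The three entries attain the minimum on $(0,u]$, $(u,v]$ and $(v,\infty)$, respectively. Hence (9) equals
$$D_{j-1}+E_0[\bar h(M);A]-\alpha_j^+h(v)-\alpha_j^-\{h(u)-u\}.$$
By the induction hypothesis at level $I_j\ge\widetilde I_{j-1}$, this is at most
$$D_{j-1}^*+E_0^*[\bar h(M^*);T^*\ge j]-\alpha_j^+h(v)-\alpha_j^-\{h(u)-u\}.$$
Use $\bar h\le h(v)$ on the canonical upper exit, $\bar h(x)\le h(u)+x-u$ on the lower exit, and $\bar h\le h$ on continuation. The result is at most
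$$D_j^*+E_0^*[h(M^*);T^*>j].$$
By the independent increments of $\mathcal B$, this is the right side of (8).

Finally, take $g(x)=x$ in (8). Each side becomes the probability under $\theta=1$ of no upper exit by analysis $j$. ∎

### A.4 Proof of Theorem 2

Now let $\mathcal G$ be the class of nonnegative concave functions on $(0,\infty)$. Each such $g$ is nondecreasing, and $g(x)/x$ is nonincreasing. We prove by induction that
$$E_0[g(\Lambda_j(L));T>j]\ \le\ E_0^*[g(\Lambda^*(L));T^*>j]\tag{10}$$
for all $g\in\mathcal G$ and $L\ge\widetilde I_j$. Again equality holds at $j=0$, and we may take $L>\widetilde I_j$.

If $a_j=b_j$, the left side vanishes. Otherwise (4) gives $P_0(E^+)=\alpha_j$ and $P_1(E^-)=\beta_j$. By (a) and (c), the left side is at most
$$E_0\bigl[h(M)\{1-\mathbf1(M>v)-\mathbf1(M\le u)\};A\bigr].\tag{11}$$
If $u\ge v$, this is nonpositive and (10) follows. If $u<v$, put
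$$\bar h(x)=\min\{xh(u)/u,\ h(x),\ h(v)\}\in\mathcal G .$$
The entries attain the minimum on the same three intervals as before, so (11) equals
$$E_0[\bar h(M);A]-\alpha_jh(v)-\beta_jh(u)/u .$$
The induction hypothesis bounds the first term by $E_0^*[\bar h(M^*);T^*\ge j]$. Rejection by the reference test at $j$ contributes at most $\alpha_jh(v)$ to this expectation. Acceptance contributes at most $\beta_jh(u)/u$, because $E_0^*[M^*;\text{accept at }j]=\beta_j$. Thus (11) is at most $E_0^*[h(M^*);T^*>j]$, which proves (10).

Taking $g=1$ and $g(x)=x$ gives (5). Under $P_0$ and $P_1$, the first inequality in (6) holds by construction. The second follows because a wrong decision, a correct decision and continuation partition the sample space. Monotonicity extends both inequalities to $H_0$ and $H_1$. ∎

## Appendix B: Proof of Theorem 3

We may assume that every $R_{[j]}$ is nonsingular. Otherwise, replace $Z_j$ by $(Z_j+\gamma\xi_j)/\sqrt{1+\gamma^2}$, with independent standard normals $\xi_j$. This divides each $I_j$ by $1+\gamma^2$, and for small $\gamma$ the loss is absorbed in $\varepsilon$.

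We may also assume that the level-$\alpha$ Neyman–Pearson test based on $Z_1$ has power less than $1-\beta$. Otherwise that test suffices, with $I_{T-1}=0$.

Put $X_j=Z_j/d_j$, so that $X_j\sim N(\theta,1/I_j)$ under $P_\theta$.

### B.1 An information inequality for convex events

**Lemma 2.** *Let $E$ be an event of positive probability that restricts $(X_1,\ldots,X_j)$ to a convex set. Let $X$ be a convex combination of these variables, with variance $v$, and let $0\le s\le1/v$. Write*
$$p(\theta)=P_\theta(E),\qquad D=E_1(X\mid E)-E_0(X\mid E).$$
*Then*
$$\frac{p'(1)}{p(1)}\le\log\frac{p(1)}{p(0)}-\frac s2+sD,\qquad\frac{p'(0)}{p(0)}\ge\log\frac{p(1)}{p(0)}+\frac s2-sD .$$

*Proof.* Define
$$\psi(\theta,t)=\log E_\theta\bigl[e^{t(X-\theta)-t^2v/2};E\bigr].$$
Exponential tilting shifts a Gaussian mean linearly. Thus $\psi$ is the log probability of a convex set under a mean that is linear in $(\theta,t)$, and it is concave by Prékopa's theorem.

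Let $w_\theta=\partial_t\psi(\theta,0)=E_\theta(X\mid E)-\theta$, so that $w_1-w_0=D-1$. Jensen's inequality gives
$$\psi(\theta,t)\ge\log p(\theta)+tw_\theta-t^2v/2 .$$
The tangent planes at $(1,0)$ and $(0,0)$ give
$$\psi(0,s)\le\log p(1)-\frac{p'(1)}{p(1)}+sw_1,\qquad\psi(1,-s)\le\log p(0)+\frac{p'(0)}{p(0)}-sw_0 .$$
Combine these bounds and use $s^2v\le s$. ∎

### B.2 The test

Analysis 1 has one step, with statistic $X=X_1$. Analysis $j\ge2$ has $n_j$ steps, with statistics
$$X=X_{j-1}+\frac{k}{n_j}(X_j-X_{j-1}),\qquad k=1,\ldots,n_j .$$
These have variance at most $1/I_{j-1}$. The integers $n_j$ are chosen below.

At a given step, let $C$ be the event that the test has not yet stopped, and define
$$\begin{aligned}
G(x)&=P_1(C,X>x)-r_+P_0(C,X>x),\\
H(x)&=r_-P_0(C,X\le x)-P_1(C,X\le x).
\end{aligned}$$
These functions are continuous on $[-\infty,\infty]$, with $G(\infty)=H(-\infty)=0$. Suppose $G(-\infty)<0$ and $H(\infty)<0$, as is true at the first step. Let $b$ be the smallest zero of $G$.

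- If $H(b)<0$, let $a$ be the largest zero of $H$ below $b$.
- If $H(b)\ge0$, put $a=b$ and call the step *closing*.

Reject if $X>b$, and accept if $X\le a$. This test is monotone, and each exit event and continuation event is convex. We discard null exit events.

Every rejection event has $P_1/P_0=r_+$. Every acceptance event has $P_1/P_0=r_-$, except possibly at a closing step. When $\beta=0$, no step closes and all acceptance events are null.

After a nonclosing step, the continuation event $C'=C\cap\{a<X\le b\}$ satisfies, for all $x$,
$$P_1(C',X>x)\le r_+P_0(C',X>x),\qquad r_-P_0(C',X\le x)\le P_1(C',X\le x).\tag{12}$$
This holds because $G<0$ below $b$ and $H<0$ on $(a,b]$. For the same reason,
$$r_-P_0(C')<P_1(C')<r_+P_0(C'),\tag{13}$$
so the construction can continue.

The first step does not close. If it did, its rejection probabilities would satisfy $\rho_1=r_+\rho_0$ and $1-\rho_1\le r_-(1-\rho_0)$, which imply $\rho_0\ge\alpha$. Retaining each rejection with probability $\alpha/\rho_0$ would give level $\alpha$ and power $1-\beta$, contrary to our assumption.

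### B.3 Controlling the exit events

For an exit event $E$ at analysis $j$, let $s=I_{j-1}$ and $p(\theta)=P_\theta(E)$. Let $r_E$ be $r_+$ for rejection and $r_-$ for acceptance. Define
$$e_1(E)=p'(1)+p(1)\Bigl(\frac s2-\log r_E\Bigr),\qquad e_0(E)=-p'(0)+p(0)\Bigl(\frac s2+\log r_E\Bigr).$$
When $p(1)/p(0)=r_E$, Lemma 2 gives
$$e_\theta(E)\le s\,p(\theta)D,\qquad\theta=0,1.\tag{14}$$
At the first analysis the right side is zero.

Now fix $j\ge2$ and all earlier boundaries, and let $n=n_j\to\infty$. The constants below may depend on $j$, but not on the step. Write $\delta=X_j-X_{j-1}$, and let $X'=X-\delta/n$ be the preceding step's statistic. Conditionally on $\delta$, the variable $X$ is normal with a fixed positive variance. Hence, uniformly in $x$ and for $\theta=0,1$,
$$P_\theta(|X-x|\le|\delta|/n)=O(n^{-1}),\qquad E_\theta\bigl[|\delta|;\ |X-x|\le|\delta|/n\bigr]=O(n^{-1}).\tag{15}$$

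*Events with the exact ratio.* For a rejection event $E=C\cap\{X>b\}$,
$$p(1)D=E_1[(X-b)_+;C]-r_+E_0[(X-b)_+;C].$$
With $X'$ in place of $X$, the right side is nonpositive, by integrating (12) from the preceding step. On $C$,
$$|(X-b)_+-(X'-b)_+|\le\frac{|\delta|}{n}\bigl\{\mathbf1_E+\mathbf1(|X-b|\le|\delta|/n)\bigr\}.$$
It follows from (15) that
$$p(1)D\le n^{-1}\bigl\{E_1[|\delta|;E]+r_+E_0[|\delta|;E]\bigr\}+O(n^{-2}).$$
The same argument applies to a nonclosing acceptance event, for which
$$p(1)D=r_-E_0[(a-X)_+;C]-E_1[(a-X)_+;C].$$
The exit events are disjoint, there are at most $2n$ of them, and $p(0)=p(1)/r_E$. By (14), their total contribution to $\sum_Ee_\theta(E)$ is at most $O(n^{-1})$.

*Acceptance at a closing step.* Suppose analysis $j$ contains a closing step, so that $r_->0$. Let $E=C\cap\{X\le b\}$ at that step. By (12) and (15), $\sup_xH(x)=O(n^{-1})$. In particular,
$$0\le r_-p(0)-p(1)=H(b)=O(n^{-1}).$$
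We claim that $\limsup e_\theta(E)\le0$. Passing to subsequences, there are two cases.

If $p(0)\to0$, then $p(1)\to0$. The Cauchy–Schwarz bound $p'(\theta)^2\le\widetilde I_j\,p(\theta)$ then gives $e_\theta(E)\to0$.

If $p(0)$ is bounded away from zero, then $p(1)/p(0)\to r_-$, and
$$D=\int_{-\infty}^b\{P_0(X\le x\mid E)-P_1(X\le x\mid E)\}\,dx .$$
The integrand is at most $H(x)/\{r_-p(0)\}$, and hence at most $O(n^{-1})$. Its absolute value is bounded by a constant times $(P_0+P_1)(|X|\ge|x|)$, which has a fixed integrable bound. Thus $\limsup D\le0$, and Lemma 2 proves the claim.

Given $\eta>0$, we can therefore choose $n_2,n_3,\ldots$ successively so that
$$\sum_{E\text{ at analysis }j}e_\theta(E)\le\eta2^{-j},\qquad\theta=0,1,\tag{16}$$
and so that $H(b)\le\eta$ at a closing step, if one occurs.

### B.4 Errors and expected information

By (12) at the last step of analysis $j$,
$$P_1(T>j)\le P_1(X_j\le\tfrac12)+r_+P_0(X_j>\tfrac12)=(1+r_+)\Phi(-d_j/2)\to0 .$$
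If $\beta>0$, then (13) also gives $P_0(T>j)\to0$.

Let $\rho_\theta=P_\theta(\text{reject})$, so that $\rho_1=r_+\rho_0$. If $\beta=0$, then $\rho_1=1$ and $\rho_0=\alpha$. If $\beta>0$, then $1-\rho_1=r_-(1-\rho_0)-\zeta$ for some $\zeta\in[0,\eta]$. Solving gives
$$\rho_0=\alpha+\frac{\zeta}{r_+-r_-},\qquad\rho_1=1-\beta+\frac{r_+\zeta}{r_+-r_-}.\tag{17}$$

The exit events through analysis $j$, together with $\{T>j\}$, partition the sample space. The derivatives of their probabilities in $\theta$ therefore sum to zero. For $p(\theta)=P_\theta(T>j)$, Lemma 2 with $s=0$ and (13) give
$$p'(1)\le p(1)\log r_+\qquad\text{and, if }\beta>0,\qquad-p'(0)\le p(0)\log(1/r_-).$$
Summing (16), we obtain
$$\tfrac12E_1[I_{T-1};T\le j]\le\eta+\sum_EP_1(E)\log r_E+P_1(T>j)\log r_+$$
and, if $\beta>0$,
$$\tfrac12E_0[I_{T-1};T\le j]\le\eta-\sum_EP_0(E)\log r_E+P_0(T>j)\log(1/r_-),$$
where the sums run over exits through analysis $j$. Letting $j\to\infty$ and using (17) gives
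$$E_1I_{T-1}\le2K(1-\beta,\alpha)+O(\eta),\qquad E_0I_{T-1}\le2K(\alpha,1-\beta)+O(\eta),$$
the second bound applying when $\beta>0$.

Run the construction with a level slightly below $\alpha$, and then take $\eta$ small. By (17) and the continuity of $K$, the error and expectation bounds of the theorem hold under $P_0$ and $P_1$. Monotonicity extends the error bounds to (1).

When $\beta=0$, monotonicity also gives $\Pr_{\mathbf m}(\text{reject by }j)\ge P_1(T\le j)$ for all $\mathbf m\in H_1$ and all $j$. This proves power one and (7). ∎
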